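\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{booktabs}
\usepackage[colorlinks,linktocpage]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}

\newcommand\SA{{\mathscr A}}
\newcommand\SB{{\mathscr B}}
\newcommand\SP{{\mathscr S}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\GL{\operatorname{GL}}
\newcommand\cd{\operatorname{cd}}
\newcommand\Rbar{\overline R}
\newcommand\Pbar{\overline P}

\title[Residues and invariants]{Residues and invariants in the cohomology of
  the complement of a reflection arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Suppose that a finite linear group $G$ permutes a set $\SA$ of complex
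  hyperplanes. When the pair $(\SA,G)$ comes from an irreducible reflection
  coset, Douglass, Pfeiffer, and R\"ohrle have found an explicit basis of the
  $G$-invariants in the rational cohomology of the complement of $\SA$. We
  give a short proof of their theorem. It rests on one observation: the
  residue of an invariant class along a hyperplane has no pole along a flat of
  codimension two whose pointwise stabilizer is transitive on the hyperplanes
  through it. For an exceptional reflection group this bounds the invariants
  by those of a single smaller group, the stabilizer of a root, and it
  replaces the examination of all the orbits in the intersection lattice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Consider a finite set $\SA$ of hyperplanes through the origin of a complex
vector space $V$, together with a finite group $G\subseteq\GL(V)$ that maps
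$\SA$ to itself. In the terminology of \cite{DPR}, $(\SA,G)$ is an
\emph{arrangement-group pair}. Write $M(\SA)$ for the complement of the
hyperplanes, and put
\[
  R(\SA)=H^*(M(\SA);\BBQ)\quad\text{and}\quad
  P(\SA,G)=\sum_{k\geq0}\dim R^k(\SA)^G\,q^k .
\]
Our subject is the space of invariants $R(\SA)^G$ for the pairs that are
attached to complex reflection groups.

\subsection{Reflection pairs}
For a finite linear group $G$, let $\SA(G)$ be the set of hyperplanes fixed by
the reflections in $G$. A \emph{reflection coset} is a coset $W\sigma$, where
$W$ is a finite complex reflection group and $\sigma$ is a linear
transformation of finite order that normalizes $W$. With $G_0=W$ and
$G_1=\langle W\sigma\rangle$, the four pairs $(\SA(G_i),G_j)$ are called
\emph{reflection pairs}. They are \emph{irreducible} when $W$ is. Scalars act
trivially on $R(\SA)$, so we do not distinguish between acting groups that
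agree modulo scalars.

The main theorem of Douglass, Pfeiffer, and R\"ohrle \cite[Thms.~5.5
and~7.4]{DPR} identifies, for every irreducible reflection pair, the
intersections of hyperplanes that contribute to $R(\SA)^G$. It also gives a
basis of $R(\SA)^G$, consisting of averages of products of Orlik-Solomon
generators. We restate it as Theorem~\ref{thm:main} and give a simpler proof,
which assumes no result from \cite{DPR}.

\subsection{Poincar\'e polynomials and prior work}
The polynomials $P(\SA(W),W)$ were computed by Brieskorn \cite{Br} for Coxeter
groups. For complex reflection groups they go back to Lehrer \cite{Le},
Callegaro and Marin \cite{CM}, and Marin \cite{Ma}. Felder and Veselov
\cite{FV} conjectured an explicit basis of the invariants for Coxeter groups
and checked it in many cases. The remaining cases were done by computer in
\cite{DPR0}, and the theorem in \cite{DPR} contains this result.

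For an exceptional group, the proof in \cite{DPR} decides for each orbit in
the intersection lattice whether it contributes. There are $24$ orbits for
$G_{34}$ and $41$ for $E_8$. Those that survive a product argument require
information about their normalizers, and two of them require calculations with
generators and relations. The basis is then verified in representative
examples.

\subsection{The residue method}
We take residues along one hyperplane $H$ instead. The result is an elementary
upper bound for $P(\SA,G)$, valid for every arrangement-group pair
(Proposition~\ref{pro:res}). For an exceptional group, the bound involves the
subgroup $Q$ that fixes a root of $H$, and one recurses along chains such as
\[
  E_8\supset E_7\supset D_6\quad\text{and}\quad G_{34}\supset G_{33}\supset D_4 .
\]
The bound is sharp for twelve of the fifteen exceptional groups of rank at
least three, and a few lines remove the one surplus term in the other three.
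After that it suffices to see that the proposed basis elements are
independent. No other orbit in the lattice has to be excluded. The same bound
disposes of the groups $G(r,p,n)$ with $p$ odd, including the symmetric
groups.

The relation between residues that we use is the flag relation of Schechtman
and Varchenko \cite{SV}. From \cite{DPR} we take the treatment of rank two,
the idea of detecting a non-zero average by applying the derivation
$\partial$, and the use of the center to control a normalizer. The argument in
\ref{ssec:even} is a shortened form of one in \cite[\S6]{DPR}, which in turn
extends \cite{Br}. Our proof is not free of cases: like the statement, it
depends on the classification and on standard tables.

\subsection{}
The general arguments are in \S\ref{sec:pre}. The irreducible reflection pairs
are listed in \S\ref{sec:pairs}. The theorem is stated in \S\ref{sec:basis}
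and proved in \S\ref{sec:proof}.

\subsection{Conventions and notation}
We refer to \cite{OT} for arrangements and to \cite{LT} for reflection groups.
A \emph{flat} is an intersection $X$ of hyperplanes in $\SA$, and $\cd X$ is
its codimension. The hyperplanes containing $X$ form the arrangement $\SA_X$,
and the others cut out an arrangement $\SA^X$ in $X$. The pointwise and
setwise stabilizers of $X$ are $Z_G(X)$ and $N_G(X)$. If $\SA=\SA(W)$, then
$Z_W(X)$ is a reflection group with arrangement $\SA_X$, by Steinberg's
theorem, and its type is called the \emph{type} of $X$.

Orthogonality refers to a $G$-invariant unitary form. We put
$e_G=|G|^{-1}\sum_{g\in G}g$, and $\mu_r$ is the group of $r$th roots of
unity. Inequalities between polynomials are meant coefficient by coefficient.

\section{Preliminaries}\label{sec:pre}

In this section $(\SA,G)$ is any arrangement-group pair and $R=R(\SA)$.

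\subsection{The Orlik-Solomon algebra}
The following facts are in \cite[Ch.~3, \S5.4]{OT}. The graded-commutative
algebra $R$ is generated by $R^1$, which has a basis consisting of one class
$h$ for each $H\in\SA$. The group $G$ permutes this basis as it permutes
$\SA$. A \emph{monomial} $h_1\dotsm h_k$ is non-zero exactly when
$H_1\cap\dots\cap H_k$ has codimension $k$. We call this intersection the flat
of the monomial. If three hyperplanes meet in codimension two, then
\begin{equation}\label{eq:os}
  h_1h_2-h_1h_3+h_2h_3=0 .
\end{equation}
For $\SB\subseteq\SA$, the algebra $R(\SB)$ is the subalgebra generated by the
corresponding classes. The algebra of a product of arrangements is the tensor
product of their algebras, and $R$ does not change when $V$ is divided by a
subspace contained in every hyperplane.

\subsection{Brieskorn's Lemma}
Let $R_X$ be the span of the non-zero monomials with flat $X$. This is the top
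degree part of $R(\SA_X)$, and Brieskorn's Lemma says that $R=\bigoplus_XR_X$.
The group $G$ permutes the summands, so
\begin{equation}\label{eq:br}
  R^G=\bigoplus_X e_GR_X\quad\text{and}\quad
  e_GR_X=\Big(\bigoplus_{Y\in GX}R_Y\Big)^G\cong R_X^{N_G(X)},
\end{equation}
where the first sum is over orbit representatives. For $x\in R_X$, the
isomorphism sends $e_Gx$ to $e_{N_G(X)}x$.

\subsection{The reduced algebra}\label{ssec:red}
Let $\partial$ be the graded derivation of $R$ with $\partial h=1$ for all
$H$. It commutes with $G$, and $\partial^2=0$. Define
\[
  \Rbar(\SA)=\ker\partial\quad\text{and}\quad
  \Pbar(\SA,G)=\sum_{k\geq0}\dim\Rbar^k(\SA)^G\,q^k .
\]
The empty arrangement has $\Pbar=1$. If $\SA$ is not empty, let $\theta$ be
the average of all the classes $h$. Then
$x=\partial(\theta x)+\theta\,\partial x$ for all $x\in R$. Hence $\partial$
is injective in the top degree, $R=\Rbar\oplus\theta\Rbar$, and
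\[
  P(\SA,G)=(1+q)\,\Pbar(\SA,G).
\]
The coefficient of $q$ in $\Pbar(\SA,G)$ is one less than the number of orbits
of $G$ on $\SA$.

\begin{lemma}\label{lem:two}
  Suppose $K$ is a flat of codimension two, $N=N_G(K)$, and $H_1,\dots,H_a$
  represent the orbits of $N$ on $\SA_K$. Then the classes $e_Nh_1h_i$, for
  $2\leq i\leq a$, form a basis of $R_K^N$.
\end{lemma}

\begin{proof}
  The map $\partial$ identifies $R_K$ with the space of linear combinations of
  the classes $h$, for $H\in\SA_K$, whose coefficients sum to zero. It sends
  $e_Nh_1h_i$ to $e_Nh_i-e_Nh_1$.
\end{proof}

\begin{lemma}\label{lem:nv}
  Suppose $x=h_1\dotsm h_k$ is a non-zero monomial, and let $x_i$ be obtained
  from $x$ by deleting $h_i$. If for some $j$ we have $e_Gx_j\neq0$, and the
  flat of $x_j$ is not conjugate to the flat of any other $x_i$, then
  $e_Gx\neq0$.
\end{lemma}

\begin{proof}
  One of the components of $\partial e_Gx=\sum_i\pm e_Gx_i$ in \eqref{eq:br}
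  is $\pm e_Gx_j$.
\end{proof}

\subsection{Residues}
Fix $H\in\SA$. If $x$ is a monomial that does not involve $h$, let $x|_H$ be
the monomial in $R(\SA^H)$ obtained by intersecting each of its hyperplanes
with $H$. The deletion-restriction theorem \cite[Thm.~3.65]{OT} states that
the rules
\[
  \rho_H(x)=0\quad\text{and}\quad\rho_H(hx)=x|_H
\]
define a linear map $\rho_H\colon R(\SA)\to R(\SA^H)$, the \emph{residue},
whose kernel is $R(\SA\setminus\{H\})$. The rules show that
$\rho_H\partial=-\partial\rho_H$, that $\rho_{gH}\,g=g\,\rho_H$ for $g\in G$,
and that residues are compatible with passage to subarrangements. Deleting
hyperplanes one at a time, we get
\begin{equation}\label{eq:ker}
  R(\SB)=\bigcap_{H\in\SA\setminus\SB}\ker\rho_H
  \quad\text{for every $\SB\subseteq\SA$.}
\end{equation}

If $K$ is a flat of codimension two, then, as maps from $R(\SA)$ to
$R(\SA^K)$,
\begin{equation}\label{eq:flag}
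  \sum_{H\in\SA_K}\rho_K\rho_H=0 .
\end{equation}
Indeed, a non-zero monomial has at most two factors from $\SA_K$. If it has
fewer than two, every term kills it. If it is $h_1h_2x$ with
$H_1,H_2\in\SA_K$, then the terms for $H_1$ and $H_2$ give $x|_K$ and $-x|_K$,
and the other terms give zero.

Call a flat $K$ of codimension two \emph{split} if $Z_G(K)$ has more than one
orbit on $\SA_K$. Let $\SP_H\subseteq\SA^H$ be the set of split flats
contained in $H$.

\begin{proposition}\label{pro:res}
  Suppose $H\in\SA$ and $\SB=\SA\setminus GH$. Then
  \begin{equation}\label{eq:gen}
    \Pbar(\SA,G)\leq\Pbar(\SB,G)+q\,\Pbar(\SP_H,N_G(H)).
  \end{equation}
  If $G$ is transitive on $\SA$, then
  \begin{equation}\label{eq:trans}
    \Pbar(\SA,G)-1\leq q\,\big(\Pbar(\SP_H,N_G(H))-1\big).
  \end{equation}
\end{proposition}

\begin{proof}
  Let $x\in\Rbar^k(\SA)^G$, and suppose that $K\in\SA^H$ is not split. The
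  group $Z_G(K)$ fixes $x$, acts trivially on $R(\SA^K)$, and is transitive on
  $\SA_K$. So all the terms in \eqref{eq:flag} take the same value on $x$, and
  $\rho_K\rho_Hx=0$. By \eqref{eq:ker}, applied to $\SA^H$, the class
  $\rho_Hx$ lies in $R(\SP_H)$. It is fixed by $N_G(H)$ and killed by
  $\partial$.

  If $\rho_Hx=0$, then $\rho_{gH}x=0$ for all $g\in G$, and so $x\in R(\SB)$
  by \eqref{eq:ker}. Thus the sequence
  \[
    0\longrightarrow\Rbar^k(\SB)^G\longrightarrow\Rbar^k(\SA)^G
    \xrightarrow{\ \rho_H\ }\Rbar^{k-1}(\SP_H)^{N_G(H)}
  \]
  is exact, which proves \eqref{eq:gen}. If $G$ is transitive, then $\SB$ is
  empty and $\Rbar^1(\SA)^G=0$, and \eqref{eq:trans} follows.
\end{proof}

\section{Irreducible reflection pairs}\label{sec:pairs}

\subsection{Groups, arrangements, and cosets}\label{ssec:cos}
For a divisor $p$ of $r$, the group $G(r,p,n)$ consists of the monomial
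matrices whose non-zero entries lie in $\mu_r$ and have product in
$\mu_{r/p}$. The arrangement $\SA_n^0(r)$ consists of the hyperplanes
$x_i=\zeta x_j$ in $\BBC^n$, for $i\neq j$ and $\zeta\in\mu_r$. Adding the
coordinate hyperplanes gives $\SA_n(r)$. We allow $r=1$ for $\SA_n^0(r)$; this
is the braid arrangement, with the symmetric group $S_n=G(1,1,n)$.

Among the irreducible reflection groups of rank at least three, those that are
not transitive on their hyperplanes are $G(r,p,n)$ with $p<r$, $F_4$, and
$G_{26}$. Each of them has two orbits. In suitable coordinates $F_4$ contains
$G(2,1,4)$ and has $\SA_4^0(2)$ as an orbit. Likewise,
$G_{26}=\{\pm1\}\times G_{25}$ contains $G(3,1,3)$, and its orbits are
$\SA_3^0(3)$ and $\SA(G_{25})$.

Brou\'e, Malle, and Michel \cite[Prop.~3.13]{BMM} have shown that, up to
isomorphism and scalars, an irreducible reflection coset of rank at least
three is one of the following: a reflection group; a coset of $G(r,p,n)$ in
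$G(r,1,n)$; the coset $F_4\gamma$ of the graph automorphism; the coset
$D_4\tau$ of triality; or a coset $G(3,3,3)\sigma$, where $\sigma\in G_{26}$
has order four.

\begin{proposition}
  Up to isomorphism and scalars, an irreducible reflection pair of rank at
  least three is one of the following.
  \begin{enumerate}
  \item An \emph{imprimitive} pair $(\SA_n^0(r),G(r,p,n))$ or
    $(\SA_n(r),G(r,p,n))$. We include type $A$ here, as the first pair with
    $r=1$.
  \item A \emph{primitive} pair $(\SA(G),G)$, where $G$ is one of
    $G_{23},\dots,G_{37}$.
  \item A \emph{very exceptional} pair $(\SA(W),\langle W\sigma\rangle)$,
    where $W\sigma$ is one of the last three cosets in~\ref{ssec:cos}.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $W\sigma$ be an irreducible coset, and let $W_1$ be generated by the
  reflections in $\langle W\sigma\rangle$. If $\SA(W_1)=\SA(W)$, the assertion
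  is immediate from the list of cosets. Otherwise $W_1$ has two orbits of
  hyperplanes, and $\SA(W)$ is one of them. The quotient $W_1/W$ is cyclic, so
  its order divides that of the abelianization of $W_1$. This excludes
  $D_4\subset F_4$ and $G(3,3,3)\subset G_{26}$, of index $6$ and $24$. As $W$
  is irreducible, $(W,W_1)$ is $(G(r,r,n),G(r,p,n))$ or $(G_{25},G_{26})$. By
  the list of cosets, applied to $W_1\sigma$, the element $\sigma$ lies in
  $G(r,1,n)$ or in $G_{25}$, respectively, up to a scalar. So all four pairs
  are imprimitive or primitive.
\end{proof}

\section{A basis of the invariants}\label{sec:basis}

We now attach to each irreducible reflection pair the set $B$ of monomials
found in \cite{DPR}. In rank at most two, let $H_1,\dots,H_a$ represent the
orbits on $\SA$, and put
\[
  B=\{1\}\cup\{h_1,\dots,h_a\}\cup\{h_1h_2,\dots,h_1h_a\}.
\]
In higher rank $B$ is given in Table~\ref{tab:B}. There $h$ is the class of
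any hyperplane, and the rest of the notation is as follows.

\subsection{Imprimitive pairs}
Let $h_1$, $h_2'$, and $h_i$ for $2\leq i\leq n$ be the classes of the
hyperplanes $x_1=0$, $x_1=e^{2\pi\sqrt{-1}/r}x_2$, and $x_{i-1}=x_i$. Put
$c_k=h_1\dotsm h_k$ for $k\geq0$, so that $c_0=1$. For $k\geq2$ put
\[
  c_k'=h_1h_2'h_3\dotsm h_k\quad\text{and}\quad a_k=h_2h_2'h_3\dotsm h_k .
\]
All three monomials have the flat $x_1=\dots=x_k=0$, and multiplying by
$h_{k+2}$ adds a factor $A_1$ to its type. Define $\epsilon=1$ if $p$ and $n$
are both even, and $\epsilon=0$ otherwise.

\subsection{Primitive pairs}\label{ssec:gens}
We use the generating reflections given by the diagrams of Brou\'e, Malle, and
Rouquier \cite{BMR}. For real groups these are Coxeter generators. An
admissible subdiagram generates a parabolic subgroup of the corresponding type
\cite[1.7]{BMR}. Write $h_s$ for the class of the hyperplane of $s$, and $h_I$
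for the product, in any order, of the $h_s$ with $s\in I$.

The generators of $F_4$ are $s,t,u,v$, in the order of the diagram. Those of
$G_{26}$ are $s,t,u$, in the order of the diagram, with $s$ of order two. For
the ten groups below, $S$ is the set of generators and $J\subset S$ is a
subdiagram of the type shown.
\[
  \begin{array}{c|cccccccccc}
    G&H_3&G_{24}&G_{27}&G_{29}&H_4&G_{31}&G_{33}&G_{34}&E_7&E_8\\ \hline
    J&A_1^2&B_2&B_2&B_3&H_3&G(4,2,3)&D_4&G_{33}&D_6&E_7
  \end{array}
\]
Two conventions are needed, both as in \cite{DPR}.
\begin{itemize}
\item For $G_{33}$ and $G_{34}$ the second diagram in \cite{BMR} is meant. For
  $G_{33}$ it consists of a diagram of type $D_4$ and a fifth node, joined to
  exactly two of the three end nodes (compare \cite[\S2.5]{BM}). For $G_{34}$
  a sixth node is attached to the remaining end node.
\item The group $G_{31}$ has five generators. Here $s,t,u$ generate
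  $G(4,2,2)$, and consecutive members of the list $s,v,t,w,u$ satisfy a braid
  relation of length three. We omit $s$, and take $S=\{v,t,u,w\}$ and
  $J=\{v,t,u\}$. The flat of $h_J$ has pointwise stabilizer
  $\langle s,t,u,v\rangle=G(4,2,3)$.
\end{itemize}

\begin{table}[htb]
  \small\renewcommand{\arraystretch}{1.25}\centering
  \caption{The monomials $B$ and the polynomials $\Pbar=P/(1+q)$}
  \label{tab:B}
  \begin{tabular}{lll}
    \toprule
    Pair & $B$ & $\Pbar(\SA,G)$\\
    \midrule
    $\SA_n^0(r)$, $\epsilon=0$ & $1,\ h_2$ & $1$\\
    $\SA_n^0(r)$, $\epsilon=1$ & $1,\ h_2,\ a_{n-2}h_n,\ a_n$ & $1+q^{n-1}$\\
    $\SA_n(r)$, $\epsilon=0$ & $c_0,\dots,c_n,\ c_0h_2,\dots,c_{n-2}h_n$
      & $1+q+\dots+q^{n-1}$\\
    $\SA_n(r)$, $\epsilon=1$ & the same, and $c'_{n-2}h_n,\ c'_n$
      & $1+\dots+q^{n-2}+2q^{n-1}$\\
    \midrule
    $G_{25}$, $G_{32}$, $E_6$ & $1,\ h$ & $1$\\
    the ten groups, of rank $n$ & $1,\ h,\ h_J,\ h_S$ & $1+q^{n-1}$\\
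    $G_{26}$ & $1,\ h_s,\ h_t,\ h_sh_u,\ h_sh_t,\ h_sh_th_u$ & $1+q+q^2$\\
    $F_4$ & $1,\ h_s,\ h_v,\ h_sh_v,\ h_th_u,$ & $1+q+q^2+q^3$\\
      & $h_sh_th_u,\ h_th_uh_v,\ h_sh_th_uh_v$ &\\
    \midrule
    $G(3,3,3)\sigma$ & $1,\ h$ & $1$\\
    $D_4\tau$ & $1,\ h_2,\ a_2h_4,\ a_4$ & $1+q^3$\\
    $F_4\gamma$ & $1,\ h_s,\ h_sh_th_u,\ h_sh_th_uh_v$ & $1+q^3$\\
    \bottomrule
  \end{tabular}
\end{table}

\begin{theorem}[Douglass, Pfeiffer, R\"ohrle]\label{thm:main}
  Suppose $(\SA,G)$ is an irreducible reflection pair. For a flat $X$, let
  $B_X$ be the set of members of $B$ whose flat is $X$.
  \begin{enumerate}
  \item If $B_X$ is not empty, then $e_{N_G(X)}B_X$ is a basis of
    $R_X^{N_G(X)}$, and $e_GB_X$ is a basis of
    $\big(\bigoplus_{Y\in GX}R_Y\big)^G$.
  \item If $Y$ is not conjugate to the flat of a member of $B$, then
    $R_Y^{N_G(Y)}=0$.
  \item The classes $e_Gx$, for $x\in B$, form a homogeneous basis of
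    $H^*(M(\SA))^G$. In particular, in rank at least three the Poincar\'e
    polynomials are as in Table~\ref{tab:B}.
  \end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preparing for the proof}
We shall see in each case that members of $B$ with conjugate flats have the
same flat. So (1) and (2) follow from (3) and \eqref{eq:br}. For (3) it is
enough to show that $\Pbar(\SA,G)$ is at most the polynomial in
Table~\ref{tab:B}, and that the averages of the members of $B$ are linearly
independent. By \eqref{eq:br}, non-zero averages of monomials with pairwise
non-conjugate flats are independent. The averages of $1$ and of a class $h$
are never zero. In rank at most two the theorem follows from
Lemma~\ref{lem:two}.

In \ref{ssec:odd}--\ref{ssec:full} we take $G=G(r,p,n)$ and $G'=G(r,1,n)$. We
write $z(X)$ for the number of coordinates that vanish on a flat $X$. This
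number is constant on $G'$-orbits.

\subsection{The arrangement $\SA_n^0(r)$, with $p$ odd}\label{ssec:odd}
For any $p$, the group $G(r,p,2)$ has $\gcd(p,2)$ orbits on $\SA_2^0(r)$, and
$G$ is transitive on $\SA=\SA_n^0(r)$ when $n\geq3$. We show by induction on
$n$ that $\Pbar(\SA,G)=1$ when $p$ is odd. This is clear for $n\leq2$.

Let $n\geq3$, let $H$ be the hyperplane $x_{n-1}=x_n$, and consider a flat
$K=H\cap H'$. If the equation of $H'$ involves exactly one of $x_{n-1}$ and
$x_n$, then $\SA_K$ consists of three hyperplanes, which are permuted
transitively by the reflections in them. If it involves both, then
$Z_G(K)=G(r,p,2)$ is transitive on $\SA_K=\SA_2^0(r)$. So $\SP_H$ is contained
in the copy of $\SA_{n-2}^0(r)$ given by the first $n-2$ coordinates. Since
$N_G(H)$ contains $G(r,p,n-2)$, the claim follows from \eqref{eq:trans}.

\subsection{The arrangement $\SA_n^0(r)$, with $p$ even}\label{ssec:even}
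We show by induction on $n\geq2$ that $\Pbar(\SA,G)=1+\epsilon q^{n-1}$, and
that $e_Ga_n\neq0$ when $n$ is even. The case $n=2$ follows from
Lemma~\ref{lem:two}.

Let $n\geq3$, and suppose that $\cd X\geq2$ and $R_X^{N_G(X)}\neq0$. Since
$G'$ normalizes $G$, we may move $X$ by $G'$. So we may assume that
$X=0\times Y\subseteq\BBC^m\times\BBC^{n-m}$, where $m\neq1$ and $Y$ is a flat
of the braid arrangement. Then $R_X=R^m(\SA_m^0(r))\otimes R_Y$. The
stabilizer of $Y$ in $S_{n-m}$ lies in $N_G(X)$ and acts only on the second
factor. Hence $\cd Y\leq1$, by the case $r=1$ of~\ref{ssec:odd}.

Suppose that some coordinate occurs in no equation of $\SA_X$. By rescaling
that coordinate we can turn any element of $N_{G'}(X)$ into an element of
$N_G(X)$ with the same action on $R_X$. Then $R_X^{N_{G'}(X)}\neq0$, contrary
to the case $p=1$ of~\ref{ssec:odd}. So every coordinate occurs. It follows
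that either $X=0$, or $n\geq4$ and $X$ is the line
\[
  \ell\colon\quad x_1=\dots=x_{n-2}=0,\quad x_{n-1}=x_n .
\]
As $G'\ell=G\ell$, we conclude that $\Pbar(\SA,G)=1+bq^{n-1}$, where $b=0$ if
$n=3$ and $b=\dim R_\ell^{N_G(\ell)}$ if $n\geq4$.

Let $n\geq4$. An element of $N_G(\ell)$ has two diagonal blocks,
$g\in G(r,1,n-2)$ and $\zeta w$, where $\zeta\in\mu_r$ and $w\in S_2$. The
second block fixes $h_n$ and contributes $\zeta^2$ to the product of the
entries. Since $p$ is even, the blocks $g$ that occur make up $G(r,2,n-2)$.
Therefore
\[
  e_{N_G(\ell)}(xh_n)=\big(e_{G(r,2,n-2)}\,x\big)h_n
  \quad\text{for $x\in R^{n-2}(\SA_{n-2}^0(r))$.}
\]
By induction $b=\epsilon$, and $e_G(a_{n-2}h_n)\neq0$ when $n$ is even.
Deleting $h_{n-1}$ from $a_n$ leaves $a_{n-2}h_n$, and no other deletion
leaves a flat with $z=n-2$. So $e_Ga_n\neq0$ by Lemma~\ref{lem:nv}. This
completes the induction and proves the theorem for $\SA_n^0(r)$.

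\subsection{The arrangement $\SA_n(r)$}\label{ssec:full}
Let $\SA=\SA_n(r)$ with $n\geq2$, and let $H$ be the hyperplane $x_n=0$. Then
$\SA\setminus GH=\SA_n^0(r)$ and $\SA^H=\SA_{n-1}(r)$, and $N_G(H)$ acts on
$H$ as $G(r,1,n-1)$. Starting from $\Pbar=1$ in rank one, induction and
\eqref{eq:gen} give
\[
  \Pbar(\SA,G)\leq(1+\epsilon q^{n-1})+q(1+q+\dots+q^{n-2}).
\]

Deleting the last factor of $c_k$ or of $c_{k-1}h_{k+1}$ leaves $c_{k-1}$,
whose flat has $z=k-1$. Every other deletion leaves a flat with smaller $z$.
By Lemma~\ref{lem:nv} and induction on $k$, all these monomials have non-zero
average over $G'$, and hence over $G$. Their flats are distinguished by the
codimension and $z$. This finishes the case $\epsilon=0$.

Suppose $\epsilon=1$ and $n\geq4$. By \eqref{eq:os}, $c_k'-c_k=a_k$. We have
$e_Ga_n\neq0$ by~\ref{ssec:even} and $e_{G'}a_n=0$ by~\ref{ssec:odd}, whereas
$e_{G'}c_n\neq0$. So $e_Gc_n$ and $e_Gc_n'$ are independent. The same argument
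applies to $c_{n-2}h_n$ and $c_{n-2}'h_n$. This proves the theorem for
imprimitive pairs.

\subsection{Primitive pairs: the stabilizer of a root}\label{ssec:Q}
Now let $(\SA,G)$ be primitive of rank $n$. We argue by induction on $n$, and
abbreviate $\Pbar(\SA(W),W)$ to $\Pbar(W)$. Choose $H\in\SA$. For $F_4$ and
$G_{26}$, choose it outside the orbit $\SA_4^0(2)$ or $\SA_3^0(3)$. Put
\[
  Q=Z_G(H^\perp)\quad\text{and}\quad N=N_G(H)=N_G(H^\perp).
\]
We regard $Q$ as a reflection group on $H$. Its hyperplanes are the flats
$H\cap H'$, where $H'\in\SA$ has a root orthogonal to $H^\perp$.

The type of $Q$ is given in Table~\ref{tab:Q}. For $E_6$ it is well known. In
every other case, if $s$ is a reflection in $H$ with eigenvalue $\zeta\neq1$,
then $G$ contains the scalar $\zeta$. So $H^\perp$, being the fixed space of
$\zeta^{-1}s$, is a flat. Its orbit has $|GH|$ elements, and this determines
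its type in the tables of \cite[App.~C]{OT}. Those tables also show that, for
the ten groups in~\ref{ssec:gens}, the flats of this type form a single orbit.

By the same tables, a flat $K$ of codimension two has one of the types
\[
  A_2,\quad I_2(5),\quad G_4;\qquad
  A_1^2,\quad \mu_3^2,\quad A_1\mu_3,\quad B_2,\quad G(4,2,2),\quad G(3,1,2).
\]
The first three are not split. In the other six, every root is orthogonal to
another root, except for the roots of the reflections of order two in
$G(3,1,2)$. That type occurs only in $G_{26}$, where the reflections in $H$
have order three. Therefore
\begin{equation}\label{eq:SQ}
  \SP_H\subseteq\SA(Q),\quad\text{and so}\quad
  \Pbar(\SP_H,N)\leq\Pbar(\SA(Q),N)\leq\Pbar(Q).
\end{equation}

\begin{table}[htb]
  \small\renewcommand{\arraystretch}{1.15}\centering
  \caption{The recursion for primitive pairs}
  \label{tab:Q}
  \begin{tabular}{lrlllcc}
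    \toprule
    $G$ & $|GH|$ & $Q$ & $\Pbar(Q)$ & Bound for $\Pbar(G)$ & $|N:Q|$
      & $|Z(G)|$\\
    \midrule
    $G_{25}$ & 12 & $\mu_3^2$ & $1+q$ & $1+[q^2]$ &&\\
    $G_{32}$ & 40 & $G_{25}$ & $1$ & $1$ &&\\
    $E_6$ & 36 & $A_5$ & $1$ & $1$ &&\\
    \midrule
    $H_3$ & 15 & $A_1^2$ & $1+q$ & $1+q^2$ & 2 & 2\\
    $G_{24}$ & 21 & $B_2$ & $1+q$ & $1+q^2$ & 2 & 2\\
    $G_{27}$ & 45 & $B_2$ & $1+q$ & $1+q^2$ & 6 & 6\\
    $G_{29}$ & 40 & $B_3$ & $1+q+q^2$ & $1+[q^2]+q^3$ & 4 & 4\\
    $H_4$ & 60 & $H_3$ & $1+q^2$ & $1+q^3$ & 2 & 2\\
    $G_{31}$ & 60 & $G(4,2,3)$ & $1+q+q^2$ & $1+[q^2]+q^3$ & 4 & 4\\
    $G_{33}$ & 45 & $D_4$ & $1+q^3$ & $1+q^4$ & 6 & 2\\
    $G_{34}$ & 126 & $G_{33}$ & $1+q^4$ & $1+q^5$ & 6 & 6\\
    $E_7$ & 63 & $D_6$ & $1+q^5$ & $1+q^6$ & 2 & 2\\
    $E_8$ & 120 & $E_7$ & $1+q^6$ & $1+q^7$ & 2 & 2\\
    \midrule
    $G_{26}$ & 12 & $G(3,1,2)$ & $1+q$ & $1+q+q^2$ &&\\
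    $F_4$ & 12 & $B_3$ & $1+q+q^2$ & $1+q+q^2+q^3$ &&\\
    \bottomrule
  \end{tabular}
\end{table}

\subsection{The upper bound}
The polynomial $\Pbar(Q)$ is known from rank two, from the imprimitive case,
or by induction. If $G$ is transitive on $\SA$, then \eqref{eq:trans} and
\eqref{eq:SQ} give
\[
  \Pbar(G)\leq1+q\,(\Pbar(Q)-1).
\]
For $F_4$ and $G_{26}$, the group contains $G(2,1,4)$ or $G(3,1,3)$, so
$\Pbar(\SA\setminus GH,G)=1$ by~\ref{ssec:odd}. Then \eqref{eq:gen} gives
$\Pbar(G)\leq1+q\,\Pbar(Q)$. These are the bounds in Table~\ref{tab:Q}. They
agree with Table~\ref{tab:B} once the three terms in brackets are removed.

For $G_{25}$, take $H$ to be $x_3=0$. Modulo scalars $G_{25}$ contains
$G(3,1,3)$, so $N$ interchanges the two hyperplanes $x_1=0$ and $x_2=0$ of
$Q$. Thus $\Pbar(\SA(Q),N)=1$, and the term $q^2$ disappears.

For $G_{29}$ and $G_{31}$, the group $Q$ has two orbits on $\SA(Q)$. On the
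other hand, $G$ has split flats of two different types, namely $A_1^2$ and
either $B_2$ or $G(4,2,2)$. Both types occur in $\SP_H$, because $G$ is
transitive on $\SA$. So the members of $\SP_H$ of either type form a single
$Q$-orbit. Consequently $G$ is transitive on the pairs $(K,H')$ with
$H'\in\SA_K$ and $K$ split of a given type. It follows that $N_G(K)$ is
transitive on $\SA_K$ for every flat $K$ of codimension two, split or not. By
Lemma~\ref{lem:two} and \eqref{eq:br}, there are no invariants of degree two.

In particular, the theorem holds for $G_{25}$, $G_{32}$, and $E_6$.

\subsection{The classes $h_J$ and $h_S$}\label{ssec:JS}
Let $G$ be one of the ten groups in~\ref{ssec:gens}. The four members of $B$
have different degrees, so we only need $e_Gh_J\neq0$ and $e_Gh_S\neq0$.

We may take $H^\perp$ to be the flat of $h_J$. Up to sign, $h_J$ is the
monomial of top degree attached to $Q$: it is $h_1h_2$ in rank two, $c_3$ for
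$B_3$ and $G(4,2,3)$, $a_4$ or $a_6$ for $D_4$ or $D_6$, and the monomial
$h_S$ of $Q$ when $Q$ is primitive. So $R_{H^\perp}^Q$ is a line, spanned by
$e_Qh_J$. Since this line is defined over $\BBQ$, the group $N$ acts on it by
signs. Both $Q$ and the center $Z(G)$ act trivially. The last two columns of
Table~\ref{tab:Q}, which come from $|N|=|G|/|GH|$, show that $Q\times Z(G)$
has index one or three in $N$. As this index is odd, $N$ acts trivially. Hence
$e_Nh_J\neq0$, and $e_Gh_J\neq0$ by \eqref{eq:br}.

Suppose now that $G$ is not $G_{24}$ or $G_{27}$, and let $I\neq J$ be a
subset of $S$ with $n-1$ elements. The diagrams show that $\langle I\rangle$
has an irreducible factor of one of the types
\[
  A_m\ (m\geq2),\quad I_2(5),\quad D_5,\quad D_7,\quad E_6,\quad G(4,4,3),\quad
  G(3,3,4),\quad G(3,3,5).
\]
For the real groups this is read off the Coxeter graph. For the others, the
type of $\langle I\rangle$ is among the following.
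\[
  \begin{array}{ll}
    G_{29},\ G_{31}\colon & A_3,\ A_1A_2,\ G(4,4,3)\\
    G_{33}\colon & A_4,\ A_1A_3,\ G(3,3,4)\\
    G_{34}\colon & A_5,\ A_2A_3,\ D_5,\ G(3,3,5),\ A_1G(3,3,4)
  \end{array}
\]
Each of the listed irreducible factors has rank at least two and Poincar\'e
polynomial $1+q$. So $\langle I\rangle$ has no invariants in the top degree of
its own arrangement, and $e_Gh_I=e_Ge_{\langle I\rangle}h_I=0$. Therefore
\[
  \partial e_Gh_S=\pm e_Gh_J\neq0 .
\]

\subsection{The groups $G_{24}$ and $G_{27}$}
Here a generating triple $S=\{s,t,u\}$ can have more than one subset of type
$B_2$, so we must rule out cancellation in
\[
  \partial e_Gh_sh_th_u=e_Gh_sh_t+e_Gh_th_u+e_Gh_uh_s .
\]
By Lemma~\ref{lem:two} and its proof, a term on the right is $\pm e_Gh_J$ if
its two reflections generate $B_2$, and is zero otherwise. So the sum can
vanish only if exactly two pairs generate $B_2$, say $\{s,t\}$ and $\{t,u\}$,
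and $e_Gh_th_s=e_Gh_th_u$. Suppose this is so.

Take $H=H_t$, $K=H\cap H_s$, and $K'=H\cap H_u$. Choose $g\in G$ with $gK=K'$,
and put $N'=N_G(K')$. By \eqref{eq:br}, $e_{N'}(gh_t)(gh_s)=e_{N'}h_th_u$, and
this class is not zero. Applying $\partial$ shows that $gH\in N'H$, so we may
assume that $g\in N=Q\times Z(G)$. Thus $K$ and $K'$ are distinct, conjugate
reflecting lines of $Q=B_2$. Such lines are orthogonal.

Now $K$, $K'$, and $H^\perp$ are mutually orthogonal lines, and $t$ stabilizes
each of them. The reflection $s$ fixes $K$. Since $st$ has order four, $s$
interchanges the two orthogonal lines $H^\perp$ and $K'$ in $K^\perp$. In the
same way, $u$ fixes $K'$ and interchanges $H^\perp$ and $K$. So $G$ permutes
the three lines, which contradicts primitivity.

\subsection{The groups $G_{26}$ and $F_4$}
The members of $B$ have pairwise non-conjugate flats. For the two flats of
type $B_3$ in $F_4$, this is because they lie in different numbers of
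hyperplanes from $\SA_4^0(2)$. The averages are non-zero by
Lemma~\ref{lem:nv}, as follows. In degree two, the two hyperplanes lie in
different orbits. In degree three, exactly one deletion leaves a flat of type
$G(3,1,2)$, for $G_{26}$, or of type $B_2$, for $F_4$. In degree four, exactly
one deletion leaves a flat conjugate to that of $h_sh_th_u$. This completes
the proof for primitive pairs.

\subsection{Very exceptional pairs}
Here $G=\langle W\sigma\rangle$, and $R^G$ is the fixed space of $\sigma$ on
$R^W$. For $W=G(3,3,3)$, the space $R^W$ is spanned by $1$ and the class
$\theta$ of~\ref{ssec:red}, and both are fixed. For $W=D_4$, the homogeneous
components of $R^W$ have dimension at most one over $\BBQ$, and $\tau^3$ acts
trivially on them. So $\tau$ acts trivially too.

For $W=F_4$, the map $\gamma$ interchanges $h_s$ with $h_v$ and $h_t$ with
$h_u$. Hence it fixes $1$ and $h_sh_th_uh_v$, changes the signs of $h_sh_v$
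and $h_th_u$, and interchanges $h_sh_th_u$ with $-h_th_uh_v$. Since $\gamma$
commutes with $e_W$, this describes its action on the basis of $R^W$ found
above. The fixed space has as a basis the $G$-averages of $1$, $h_s$,
$h_sh_th_u$, and $h_sh_th_uh_v$. This completes the proof of
Theorem~\ref{thm:main}. \qed

\end{document}
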